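\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\tP}{\tilde{\mathcal{P}}}
\newcommand{\Pic}{\mathrm{Pic}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmr}[thm]{Remark}
\newtheorem{ntt}[thm]{Notation}
\newtheorem{exm}[thm]{Example}
\newtheorem{dsc}[thm]{}

\begin{document}

\title[Symmetry and the universal theta divisor]
{Symmetry and the class of the universal theta divisor on rank one degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

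\begin{abstract}
We give a short proof of the formulas of Grushevsky and Lehavi for the
classes of the universal theta divisor and the order $m$ theta divisor
on rank one degenerations of abelian varieties. By symmetry, the theta
divisor cuts the zero section of the Poincar\'e bundle in the
translate of $\Theta_B$ by half of the gluing parameter, and its class
can be read off from this. The proof uses no test curves, intersection
numbers or theta series. It applies to every principally polarized
abelian part $B$, and gives the formulas in the rational Picard group.
\end{abstract}

\maketitle

\section{Introduction}

The rank one degenerations of principally polarized abelian varieties
(ppavs) with a given abelian part $B$ form a family, whose
normalization is the $\BP^1$-bundle completing the Poincar\'e bundle
on $B\times B$. To extend a computation with the theta divisor from
$\cA_g$ to Mumford's partial compactification, one needs the class of
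that divisor on this bundle. Grushevsky and Lehavi \cite[Theorems 3.6
and 4.16]{GL} found it to be $\xi+\mu+\frac12\alpha+\frac14\eta$, in
the notation recalled below, and found the analogous class in level
$m$.

Their proof is by undetermined coefficients. It takes $B$ very
general, so that the N\'eron--Severi group of $B\times B$ is known,
and uses three test curves to find the action of the gluing on this
group. The four coefficients then come from a comparison with a
degenerating product, from the gluing, and from a table of top
intersection numbers. The level $m$ case requires in addition a study
of local monodromy. The other known approach starts from the explicit
limit of the theta series (\cite{MuK}, \cite{HW}). It is carried out
by Erdenberger, Grushevsky and Hulek \cite[Proposition 4.5]{EGH}, who
evaluate this limit, trivialized along the origin, on five test
curves; their version is the one quoted in \cite{GZ}.

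We replace these computations by one observation. Suppose that the
theta divisor cuts the zero section in $\{z\mid z+c\in\Theta_B\}$.
The zero section is carried to the section at infinity both by the
gluing $z\mapsto z+b$ and by the involution $z\mapsto -z$, and both
maps respect the theta divisor. Hence $2c=b$, and the coefficients
$1,\frac12,\frac14$ are those of a quadratic form expanded at $z+b/2$.
The level $m$ formula follows by pullback, since the families with and
without level are quotients of one space by a lattice and a
sublattice.

The ingredients have all appeared before. Restriction to the two
sections is used in \cite{GL}, as is pullback from level one. The half
shift is visible in the limit theta function of \cite{EGH}, and
Grushevsky and Hulek \cite[\S\S3--4]{GH} use the involution to fix the
shift parameters of an individual degenerate variety. Our point is
that this use of the involution, made in a family, already determines
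the whole class. It does so for any $B$, over any smooth base, and up
to linear rather than numerical equivalence.

We also recover the top intersection numbers computed in \cite{GL},
although the two theorems no longer depend on them. Their
interpretation in terms of the Andreotti--Mayer divisor is not
reproved here. The ground field is $\BC$, and $g\ge2$.

\section{Divisors on the Poincar\'e bundle}

\subsection*{The theta class as a quadratic form}

\begin{ntt}
Let $B$ be any ppav of dimension $g-1$, with a symmetric theta divisor
$\Theta_B$. Picard groups are written additively. For morphisms $u,v$
from a variety $Y$ to $B$, we set in $\Pic(Y)$
\[
 \Theta(u):=u^*\cO(\Theta_B),\qquad
 \cP(u,v):=\Theta(u+v)-\Theta(u)-\Theta(v).
\]
When $u,v$ are the two projections of $B\times B$, the second formula
defines the Poincar\'e bundle $\cP$.
\end{ntt}

\begin{dsc}\label{facts}
We use two textbook facts \cite[\S\S6, 8, 13]{MuA}. First, since the
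polarization is principal, $x\mapsto\cP|_{B\times x}$ is an
isomorphism of $B$ with $\Pic^0(B)$. Thus distinct points give
distinct translates of $\Theta_B$, and a family of translates over a
variety $T$ is given by a morphism $T\to B$.

Second, $\cP(u,v)$ is additive in each variable (the theorem of the
cube). As $\Theta_B$ is symmetric, this gives
$\cP(u,u)=-\cP(u,-u)=2\Theta(u)$, and so
\begin{equation}\label{double}
 \cP(u,2v)=2\cP(u,v),\qquad \Theta(2v)=4\Theta(v).
\end{equation}
\end{dsc}

\begin{ntt}\label{bundle}
Let $T$ be a smooth variety with a morphism $b:T\to B$. Let
$z:B\times T\to B$ be the projection, and regard $b$ also as a
morphism on $B\times T$. As in \cite{GL}, put
\[
 \mu:=\Theta(z),\qquad \alpha:=\cP(z,b),\qquad \eta:=\Theta(b).
\]
Let $\pi:\tP\to B\times T$ be the $\BP^1$-bundle obtained by adding a
section at infinity $\cP_\infty$ to the total space of the line bundle
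$\alpha$. We call the fibers of $\pi$ rulings. We write $\cP_0$ for
the zero section and $\xi$ for the class of $\cP_\infty$, and we omit
$\pi^*$ in front of $\mu,\alpha,\eta$. The two sections are disjoint,
and the class of $\cP_0$ is $\xi+\alpha$.
\end{ntt}

\subsection*{Top intersections over a curve}
The next proposition is needed only for the numerical applications
\ref{top} and \ref{toplevel}.

\begin{prp}\label{numbers}
Let $T$ be a projective curve, and $n:=\deg b^*\cO(\Theta_B)$. For all
numbers $x,y$ and every divisor class $N$ on $B\times T$ we have
\[
 (\mu+x\alpha+y\eta)^g=n\,g!\,(y-x^2),\qquad
 (\xi+\pi^*N)^{g+1}=(g+1)\int_0^1(N-x\alpha)^g\,dx.
\]
\end{prp}

\begin{proof}
In the K\"unneth decomposition of $H^2(B\times T)$ the classes
$\mu,\alpha,\eta$ have types $(2,0),(1,1),(0,2)$. So the only
monomials of degree $g$ that can be nonzero are
$\mu^{g-1}\eta=n(g-1)!$ and $\mu^{g-2}\alpha^2$. The first power is
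therefore $n\,g!\,y+\kappa x^2$ for some constant $\kappa$. It
vanishes at $x=y=1$, because $\mu+\alpha+\eta=\Theta(z+b)$ is pulled
back from $B$. Hence $\kappa=-n\,g!$.

Next, $N^{g+1}=0$ and $\xi|_{\cP_\infty}=-\alpha$, so the second power
equals
\[
 \sum_{j=0}^g\binom{g+1}{j+1}(-\alpha)^jN^{g-j}.
\]
This is the stated integral, expanded term by term.
\end{proof}

\section{Rank one degenerations and their theta divisors}

\subsection*{The universal family}
We recall the objects from \cite[\S1]{MuK} and \cite[3.1--3.3]{GL}.

\begin{dfn}[Rank one degenerations]\label{semiab}
For $b\in B$, complete the line bundle $\cP|_{B\times b}$ to a
$\BP^1$-bundle over $B$. The degeneration with parameter $b$ is
obtained from it by the gluing $(z,0)\sim(z+b,\infty)$. The complement
of the two sections is a group, an extension of $B$ by $\BC^*$. Its
inversion extends to an involution of the $\BP^1$-bundle, which sends
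$(z,0)$ to $(-z,\infty)$.

A \emph{theta divisor} of the degeneration, lifted to the
$\BP^1$-bundle, is an effective divisor of degree $1$ on the rulings
that cuts the zero section in a translate of $\Theta_B$, and cuts the
section at infinity in the image of this translate under the gluing.
It is \emph{symmetric} if the involution preserves it.
\end{dfn}

\begin{dfn}[The universal theta divisor]\label{univ}
Let $\cX_g^1\to\cA_g^1$ be the universal family over the partial
compactification. A morphism $b:T\to B$ defines a map from $T$ to the
boundary of $\cA_g^1$, and $\tP\to T$ is the normalization of the
induced family. The universal theta divisor over $T$ is an effective
divisor $\calD\subset\tP$ that restricts on every fiber to a symmetric
theta divisor.

Symmetry is inherited from the smooth fibers, as the involution is the
limit of $-1$. A fiber carries several symmetric theta divisors, so
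$\calD$ is single-valued only on a finite cover of the moduli space.
As usual, its rational class is computed on such a cover; our formula
holds for every branch. The setting of \cite{GL} is the case where $B$
is very general and $T$ is a finite cover of a test curve
$C\subset B$.
\end{dfn}

\subsection*{The class of the universal theta divisor}

\begin{thm}\label{main}
For every $B$ and every $b:T\to B$, the class of the universal theta
divisor in $\Pic(\tP)\otimes\BQ$ is
\[
 \calD=\xi+\mu+\frac12\alpha+\frac14\eta.
\]
\end{thm}

\begin{proof}
Let $E\subset B\times T$ be the restriction of $\calD$ to $\cP_0$. The
class $\calD-\xi$ has degree $0$ on the rulings, so it is the pullback
of its restriction to any section. Since $\cP_\infty$ is disjoint from
$\cP_0$, we get
\[
 \calD=\xi+\pi^*E.
\]

The fibers of $E\to T$ are translates of $\Theta_B$. By \ref{facts}
there is a morphism $c:T\to B$ such that $E$ and $\{z+c\in\Theta_B\}$
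have the same fibers. As $T$ is reduced, these two relative divisors
are equal.

Over a point of $T$, we now describe in two ways the divisor that
$\calD$ cuts on the section at infinity. By the gluing it is
$\{z-b+c\in\Theta_B\}$. By symmetry it is
$\{-z+c\in\Theta_B\}=\{z-c\in\Theta_B\}$. Distinct points give
distinct translates, so $c-b=-c$, that is, $b=2c$. Hence, by
\eqref{double},
\[
 E=\Theta(z+c)=\Theta(z)+\cP(z,c)+\Theta(c)
  =\mu+\frac12\alpha+\frac14\eta.\qedhere
\]
\end{proof}

\begin{rmr}
On a single degeneration one can move the origin of $B$ to make $c=0$,
and \cite[3.1, 3.5]{GL} are worded in this way. This cannot be done
over a test curve while keeping the coordinates of \ref{bundle}, since
the formula itself gives $\calD|_{\cP_0}\ne\mu$. For this reason
Definition \ref{semiab} leaves the translate unspecified.
\end{rmr}

\begin{rmr}
Along the section of origins the classes $\xi,\mu,\alpha$ are trivial,
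so $\calD$ restricts there to $\eta/4$. The theta class trivialized
along this section is thus $\xi+\mu+\alpha/2$. For fixed $B$ this is
the formula of \cite{EGH} and \cite{GZ}, where the letter $\xi$
denotes our $\xi+\alpha$.
\end{rmr}

\begin{dsc}
In \cite[Proposition 3.9]{GL}, Mumford's boundary coefficient of the
Andreotti--Mayer divisor is derived from the following number.
\end{dsc}

\begin{cor}\label{top}
If $T$ is a projective curve and $n=\deg b^*\cO(\Theta_B)$, then
$\calD^{g+1}=n(g+1)!/6$.
\end{cor}

\begin{proof}
By Theorem \ref{main} and Proposition \ref{numbers},
\[
 \calD^{g+1}=n(g+1)!\int_0^1\Bigl(\tfrac14-\bigl(\tfrac12-x\bigr)^2\Bigr)dx
 =\frac{n(g+1)!}{6}.\qedhere
\]
\end{proof}

\section{The level cover $\cA_g(m)$}

\subsection*{Background: the universal family with level}

\begin{dfn}[The order $m$ theta divisor]
A point of $\cA_g(m)$ is a ppav $A$ with a symplectic basis
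$a_1,\dots,a_g,a_1',\dots,a_g'$ of $A[m]$. The quotient
$A/\langle a_1,\dots,a_g\rangle$ is again principally polarized, and
the quotient maps define a map $q:\cX_g(m)\to\cX_g$ of universal
families. The order $m$ theta divisor is the pullback under $q$ of the
universal theta divisor. As in \cite[4.8, 4.9]{GL}, we study it at the
boundary component where translation by $a_1$ degenerates to a cyclic
permutation of the components of the fiber.
\end{dfn}

\begin{dfn}[The family near the boundary]\label{chart}
We recall the standard construction of the family
$\cX_g^1(m)\to\cA_g^1(m)$; see \cite{MuD}, and \cite{HKW},
\cite[\S\S2--3]{Hu} for coordinates. Put $e(x):=\exp(2\pi ix)$, and
write the period matrix of $A$ as $m\tau$, where
\[
 \tau=\begin{pmatrix}\sigma&-{}^tb\\-b&\tau'\end{pmatrix}.
\]
The points $a_1,\dots,a_g$ are the columns of $\tau$. Local
coordinates on $\cA_g^1(m)$ are $\tau'$, $b$ and $t:=e(\sigma)$, and
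the boundary is $t=0$.

Let $\Sigma$ be the toric surface glued from the planes
$\operatorname{Spec}\BC[w/t^k,\,t^{k+1}/w]$, $k\in\BZ$. Its fiber over
$t\ne0$ is $\BC^*$ with coordinate $w$. Its fiber over $t=0$ is a
chain of projective lines $L_k$ with coordinates $w/t^k$. Put
$V:=\BC^{g-1}/\BZ^{g-1}$, and let $W$ be the product of
$\Sigma\times V$ with the space of parameters $(\tau',b)$, restricted
to small $|t|$. The lattice $\Lambda:=\BZ\times\BZ^{g-1}$ acts freely
and properly discontinuously on $W$ through the columns of $\tau$:
\[
 (k,\nu):(w,z)\longmapsto
 \bigl(t^k\,e(-\nu\cdot b)\,w,\ z-kb+\tau'\nu\bigr).
\]
In this chart $\cX_g^1(m)$ is $W/m\Lambda$. Its fiber at $t=0$ is a
cycle of $m$ $\BP^1$-bundles over $B:=V/m\tau'\BZ^{g-1}$, and its
parameter is the image of $b$ in $B$. For $m=1$ this is the
degeneration of Definition \ref{semiab}.
\end{dfn}

\begin{ntt}
Fix $B$, put $B':=V/\tau'\BZ^{g-1}$, and let $f:B\to B'$ be the
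projection, an isogeny of degree $m^{g-1}$. Given $b:T\to B$, the
normalization of the level $m$ family over $T$ has components
$\tP^{(i)}$, $i\in\BZ/m\BZ$, coming from the lines $L_i$. We write
$\tP_{B'}\to B'\times T$ for the bundle of \ref{bundle} attached to
$B'$ and $f\circ b$.
\end{ntt}

\begin{prp}\label{cover}
The map $q$ and the translation $S$ by $a_1$ extend over this boundary
component, with $q\circ S=q$ and $S(\tP^{(i)})=\tP^{(i+1)}$. Moreover
$q$ identifies $\tP^{(0)}$, together with its two sections, with the
pullback of $\tP_{B'}$ under $f\times\mathrm{id}_T$.
\end{prp}

\begin{proof}
For $t\neq0$ the map $q$ is the projection $W/m\Lambda\to W/\Lambda$,
and $S$ is the action of $(1,0)\in\Lambda$. Both are defined at $t=0$
as well, where $(1,0)$ sends $L_i$ to $L_{i+1}$. The extensions in
different charts agree because they agree for $t\neq0$.

The stabilizer of $L_0$ in $\Lambda$ is $\BZ^{g-1}$. So over a point
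of $T$ the restriction of $q$ to $\tP^{(0)}$ is the projection
\[
 (L_0\times V)/m\BZ^{g-1}\longrightarrow(L_0\times V)/\BZ^{g-1},
\]
whose target is the level one bundle with data $(B',f(b))$. This map
covers $f$ and is the identity on $L_0$.
\end{proof}

\subsection*{The class of the order $m$ theta divisor}

\begin{ntt}
Since $q$ is finite on fibers, the pullback of the theta divisor
contains no component of a boundary fiber. It is therefore the limit
of the order $m$ theta divisors of the smooth fibers. Let $\calD_i$ be
its restriction to $\tP^{(i)}$.

We use the coordinates of \cite[4.13]{GL}; that is, we identify
$\tP^{(i)}$ with $\tP^{(0)}$ by $S^i$. Each component is then the
completion of the same line bundle $\alpha'$ on $B\times T$. We write
$\xi_i$ for the class of the section at infinity of $\tP^{(i)}$.
\end{ntt}

\begin{thm}\label{level}
For every $m\ge1$, every $B$ and every $b:T\to B$, we have
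$\alpha'=m\alpha$ in $\Pic(B\times T)\otimes\BQ$, and
\[
 \calD_i=\xi_i+m\mu+\frac m2\alpha+\frac m4\eta
 \qquad\text{in }\Pic(\tP^{(i)})\otimes\BQ.
\]
\end{thm}

\begin{proof}
As $q\circ S=q$, we may take $i=0$. The line bundles $f^*\Theta_{B'}$
and $m\Theta_B$ have the same Hermitian form
$(\operatorname{Im}\tau')^{-1}=m(\operatorname{Im}m\tau')^{-1}$. Their
difference is thus a symmetric element of $\Pic^0(B)$, and so is
$2$-torsion. Hence $(f\circ u)^*\Theta_{B'}=m\Theta(u)$ up to torsion,
for every morphism $u$ to $B$.

Taking $u=z$, $b$ and $z+b$, we see that the classes $\mu,\alpha,\eta$
of $B'\times T$ pull back to $m\mu,m\alpha,m\eta$. By Proposition
\ref{cover}, the pullback of $\alpha$ is $\alpha'$ and that of $\xi$
is $\xi_0$. The formula for $\calD_0$ is now the pullback of Theorem
\ref{main} for $\tP_{B'}$.
\end{proof}

\begin{exm}\label{toplevel}
Let $T$ be a projective curve with $n=\deg b^*\cO(\Theta_B)$. Then
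$(f\circ b)^*\Theta_{B'}$ has degree $mn$, and each of the $m$
components maps to $\tP_{B'}$ with degree $m^{g-1}$. Corollary
\ref{top} gives
\[
 \sum_{i=0}^{m-1}\calD_i^{g+1}
 =m\cdot m^{g-1}\cdot\frac{mn(g+1)!}{6}=m^{g+1}\,\frac{n(g+1)!}{6},
\]
the number obtained in \cite[Example 4.17]{GL}.
\end{exm}

\end{document}
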